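\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Removal lemmas for the local profile of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35, 05C05, 05C75}
\keywords{local profile, induced removal lemma, sparse graphs, trees, paths, stars}

\begin{abstract}
The local profile of a graph lists the proportions of the isomorphism types among its connected induced $k$-vertex subgraphs. It is known what the profile of a large tree looks like when paths are rare. We treat every set $\F$ of rare subgraphs and all graphs, with no assumption on density or degrees: if the members of $\F$ have proportion $o(1)$, then the profile is within $o(1)$ of the profile of a graph in which they do not occur at all. We also prove an induced removal lemma that holds at every density. An $n$-vertex graph of maximum degree at most $D$ with $o(nD^{k-1})$ induced copies of a fixed $k$-vertex tree can be rid of them by changing $o(nD)$ pairs, uniformly in $D$. No connected graph other than a tree has this property. As an application, stars dominate the profile of a large connected graph if and only if $P_k$, $K_k$ and $K_{2,k-2}$ are rare.
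\end{abstract}

\maketitle

\section{Introduction}

Bubeck and Linial \cite{BL} proposed to describe a large tree by its \emph{local profile}, the distribution of the isomorphism type of a random $k$-vertex subtree. As remarked in \cite{CSW}, the definition extends to all graphs. Call a set of vertices \emph{connected} if it induces a connected graph, and let $Z_k(G)$ be the number of connected $k$-sets of $G$. A \emph{copy} of $F$ always means an induced copy. We write $c(F,G)$ for the number of vertex sets that induce $F$, and call $G$ \emph{$\F$-free} if it has no copy of a member of $\F$. If $Z_k(G)>0$, the \emph{$k$-profile} $p^{(k)}(G)$ is the vector with entries
$$p_F(G)=\frac{c(F,G)}{Z_k(G)},$$
where $F$ runs through the connected $k$-vertex graphs. Unlike the usual subgraph densities, this vector is informative at every edge density.

A basic problem is to find out what is forced when some entries vanish. Answering a question from \cite{BL}, Czabarka, Sz\'ekely and Wagner \cite{CSW} and Bubeck, Edwards, Mania and Supko \cite{BEMS} proved that if the proportion of the path $P_k$ tends to $0$ in a sequence of growing trees, then the proportion of the star $S_k$ tends to $1$. Further questions from \cite{BL} were settled in \cite{CKMW}. A large tree with no $P_k$ at all has bounded diameter, and then nearly all of its $k$-vertex subtrees are stars. So the theorem says that, for the profile of a tree, having few paths is no different from having none. This suggests a general question.

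\begin{question}
Suppose that the members of a set $\F$ make up a vanishing proportion of the connected $k$-sets of a graph. Is its profile close to the profile of an $\F$-free graph?
\end{question}

For dense graphs, a positive answer follows from the induced removal lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}. For graphs of bounded degree, one simply deletes the vertices of all copies. Both arguments change few edges, and between these extremes that is impossible. For example, triangles form a vanishing proportion of the connected triples in a high Cartesian power of $K_3$, but every edge lies in exactly one triangle, so a third of the edges would have to go. The known sparse removal lemmas accordingly restrict the host graph, which must lie in a random graph \cite{CGSS} or a pseudorandom graph \cite{CFZ}, or have few short cycles \cite{CFSZ}; see \cite{Con} for a survey. We show that the answer to our question is nevertheless positive, without any restriction.

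\begin{theo}\label{thm:main}
Let $k\ge3$, let $\F$ be a set of connected $k$-vertex graphs, and let $G_1,G_2,\ldots$ be graphs with $Z_k(G_m)>0$. The following are equivalent:
\begin{enumerate}
\item[(R1)] $p_F(G_m)\to0$ for every $F\in\F$;
\item[(R2)] there are $\F$-free graphs $G_m^*$ with $\|p^{(k)}(G_m)-p^{(k)}(G_m^*)\|_1\to0$.
\end{enumerate}
\end{theo}

Geometrically, the closure of the set of all $k$-profiles is convex (take disjoint unions), and the theorem identifies all of its coordinate faces: the face on which the entries in $\F$ vanish is the closure of the set of $\F$-free profiles. Hence every continuous inequality satisfied by the profiles of $\F$-free graphs holds, up to $o(1)$, for all graphs in which $\F$ is rare.

The graph $G_m^*$ is in general much larger than $G_m$, since we construct it by passing to a covering graph. Our second theorem determines when it is enough to change a few edges.

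\begin{theo}\label{thm:edit}
For a connected graph $H$ with $k\ge2$ vertices, the following are equivalent:
\begin{enumerate}
\item[(E1)] $H$ is a tree;
\item[(E2)] for every $\eps>0$ there is a $\delta>0$ such that, for all positive integers $n$ and $D$, every $n$-vertex graph $G$ with maximum degree at most $D$ and $c(H,G)<\delta nD^{k-1}$ can be made $H$-free by adding or deleting at most $\eps nD$ edges.
\end{enumerate}
\end{theo}

The point is that $\delta$ depends on neither $n$ nor $D$. The case $D=n$ is the induced removal lemma for $H$. The theorem also yields a one-sided tester for induced $H$-freeness whose number of neighbour and adjacency queries is independent of $n$ and $D$. In Section~\ref{sec:edit} we extend it to every hereditary property that is closed under disjoint unions and excludes a path, and we show that no other graph can take the place of the path there.

Theorem~\ref{thm:main} also gives the form that the result of \cite{CSW,BEMS} takes for arbitrary graphs.

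\begin{theo}\label{thm:stars}
Let $k\ge4$, and let $G_1,G_2,\ldots$ be connected graphs with $|G_m|\to\infty$. Then $p_{S_k}(G_m)\to1$ if and only if the proportions of $P_k$, $K_k$ and $K_{2,k-2}$ all tend to $0$.
\end{theo}

Paths, complete graphs and balanced complete bipartite graphs show that none of the three conditions can be dropped.

Several ingredients come from earlier work. The normalisation by $nD^{k-1}$ is that of Frenkel \cite{Fre}, who also observed that graphs with few short cycles in this sense can be far from having large girth. Extracting dense spots from a sparse graph and regularising them simultaneously goes back to the sparse decomposition of Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi \cite{HKPSSS}, which builds on work of Ajtai, Koml\'os, Simonovits and Szemer\'edi. Induced trees in graphs without dense spots were studied in \cite{FNP}. Our cleaning step adapts the method of \cite{AFKS}, and our use of degree ratios follows \cite{CSW}. What we add is a way to control the vertices at which dense spots touch, and a covering construction that separates the spots there. The proofs use compactness and give no explicit value of $\delta$.

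\section{Graphs with a given degree bound}\label{sec:scale}

Most of the work goes into the following proposition. The vertex colours in it are arbitrary and will be needed in Section~\ref{sec:main}. Copies of coloured graphs have to respect the colours.

\begin{prop}\label{prop:scale}
For all integers $k\ge2$, $s\ge1$ and every $\eps>0$ there is a $\delta>0$ with the following property. Let $D$ be a positive integer, and let $G$ be an $n$-vertex graph of maximum degree at most $D$ whose vertices are coloured with $s$ colours. Then there are a coloured graph $G^*$, a positive integer $N$ and a graph $G'$ on $V(G)$ such that the following hold.
\begin{enumerate}
\item[(a)] No colour occurs in $G^*$ more than $N$ times as often as in $G$, and for $1\le j\le k$,
$$\sum_{F}\Big|\frac{c(F,G^*)}N-c(F,G)\Big|\le\eps nD^{j-1},$$
where $F$ runs through the connected coloured graphs with $j$ vertices.
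\item[(b)] If a connected coloured graph $F$ with at most $k$ vertices has a copy in $G^*$, then $c(F,G)\ge\delta nD^{|F|-1}$.
\item[(c)] $G'$ has maximum degree at most $2D$ and differs from $G$ in at most $\eps nD$ pairs. Every tree with at least two vertices that has a copy in $G'$ has a copy in $G^*$.
\end{enumerate}
\end{prop}

The proof occupies the whole section. By adding one neighbour at a time, we see that in a graph of maximum degree at most $D$,
\begin{equation}\label{eq:grow}
\text{a given nonempty $i$-set lies in at most $(j-1)!\,D^{j-i}$ connected $j$-sets.}
\end{equation}

Suppose that the proposition fails, and take a counterexample to $\delta=1/m$ for every $m$. We will show that infinitely many of these satisfy the conclusion with one fixed $\delta$, a contradiction. We mostly suppress the index $m$, take it to be large, and pass to subsequences freely. A \emph{constant} is a positive number independent of $m$, and all $o$-terms are uniform over the vertices and sets involved. Fix $\theta>0$, small in terms of $k$ and $\eps$. The factor implied in $O_k(\theta)$ depends on $k$ only.

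If $D$ is bounded along a subsequence, delete the vertices of all copies of those connected coloured $F$ with $|F|\le k$ and $c(F,G)<\delta nD^{|F|-1}$. For a small constant $\delta$, this deletes at most $\theta n$ vertices. Let $G^*$ be the remaining graph, let $N=1$, and obtain $G'$ by restoring the deleted vertices as isolated ones. Then (a)--(c) hold by~\eqref{eq:grow}. From now on we may therefore assume that $D\to\infty$.

We will separate large quantities from negligible ones by means of a simple lemma.

\begin{lemma}\label{lem:gap}
Let $\mu_m$ be measures on $[0,\infty)$ of bounded total mass. Along a subsequence, there are a constant $t\le1$ and positive numbers $t_m\to0$ with $\mu_m([t_m,t))\le\theta$.
\end{lemma}

\begin{proof}
We may assume that $\mu_m([0,1/i))\to a_i$ for every positive integer $i$. The $a_i$ decrease to a limit $a$. Take $t=1/i_0$ with $a_{i_0}<a+\theta$, and $t_m=1/i_m$, where $i_m\to\infty$ so slowly that $\mu_m([0,1/i_m))\to a$.
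\end{proof}

As a first step, we divide $G$ into a locally sparse part and a system of almost disjoint cells.

\begin{lemma}\label{lem:cells}
There are constants $r,\Delta,c_0\ge1$, a set of edges of $G$ called \emph{free}, an indexed family of at most $c_0n/D$ vertex sets called \emph{cells}, and a graph $R$ on the cells with maximum degree at most $\Delta$, such that the following hold.
\begin{enumerate}
\item[(i)] Any $4D$ vertices span $o(D^2)$ free edges.
\item[(ii)] Every cell has at most $2D$ vertices, every vertex lies in at most $r$ cells, and two distinct cells share $o(D)$ vertices.
\item[(iii)] All but $3\theta nD$ edges are free or \emph{covered}, meaning that their ends lie in equal or adjacent cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly choose a set $U_i$ of at most $2D$ vertices that spans as many of the remaining edges as possible, say $e_i$, and remove these edges, until none is left. Then $e_1\ge e_2\ge\cdots$. Apply Lemma~\ref{lem:gap} to the measure with mass $e_i/(nD)$ at $e_i/D^2$ for each $i$, obtaining $t$ and $t_m$. Declare an edge free if it was removed in a step with $e_i<t_mD^2$. By the greedy choice, any $2D$ vertices span fewer than $t_mD^2$ free edges, which gives (i).

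Call $U_i$ a \emph{spot} if $e_i\ge tD^2$. All but $\theta nD$ of the edges that are not free lie inside spots. There are at most $n/(2tD)$ spots, of total size at most $n/t$. Put $r=\lceil1/(t\theta)\rceil$, and delete from all spots the at most $\theta n$ vertices that lie in more than $r$ of them.

Now apply Lemma~\ref{lem:gap} to the measure that has mass $1/n$ at $|U\cap U'|/D$ for every vertex $v$ and every pair of spots $U,U'$ containing $v$. We obtain a constant $\eta$ and $\eta_m\to0$ such that all but $\theta n$ vertices $v$ are \emph{tame}: any two spots containing $v$ share either at least $\eta D$ or fewer than $\eta_mD$ vertices. \emph{Link} two spots if they share at least $\eta D$ vertices. Every spot is linked to at most $2r/\eta$ others.

For a tame vertex $v$, the links among the spots containing $v$ divide these spots into connected components. For every set $J$ of spots that occurs as such a component, let $V_J$ be the set of tame vertices for which it does. The sets $V_J$ are the cells, and $R$ joins distinct cells $V_J,V_{J'}$ if $J\cap J'\ne\emptyset$. Each $J$ is a connected set of at most $r$ spots, so a spot belongs to boundedly many $J$. Thus there are $O(n/D)$ cells, and $R$ has bounded degree.

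If $v\in V_J\cap V_{J'}$ with $J\ne J'$, then spots $U\in J$ and $U'\in J'$ both contain $v$ and are not linked. Hence $|V_J\cap V_{J'}|\le|U\cap U'|<\eta_mD$, and (ii) follows. An edge inside a spot whose ends are tame is covered, which gives (iii).
\end{proof}

Distances between cells are measured in $R$. Choose integers $L_m\to\infty$ so slowly that $(\Delta+1)^{2L_m}\max_{V\ne V'}|V\cap V'|=o(D)$. A vertex is \emph{close} to a cell $V$ if it lies in a cell at distance at most $L_m$ from $V$. Each vertex is close to at most $r(\Delta+1)^{L_m}$ cells.

We say that a vertex $v$ is a \emph{switch} between $w$ and $w'$ if $v$ lies in two distinct cells $V,V'$ such that $w$ is close to $V$ and $w'$ is close to $V'$. By the choice of $L_m$,
\begin{equation}\label{eq:switch}
\text{there are $o(D)$ switches between any two (possibly equal) vertices.}
\end{equation}
A cycle of $G$ is \emph{mixed} if it has a free edge, or if one of its vertices is a switch between its two neighbours on the cycle. These are the cycles that the covering construction will open up.

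\begin{lemma}\label{lem:mixed}
For $j\le k$, only $o(nD^{j-1})$ connected $j$-sets contain a mixed cycle.
\end{lemma}

\begin{proof}
By~\eqref{eq:grow}, it suffices to show that there are $o(nD^{j-1})$ mixed cycles $x_1\ldots x_j$ for each $3\le j\le k$. If $x_1x_2$ is free, choose the path $x_3\ldots x_j$ in at most $nD^{j-3}$ ways. The neighbourhoods of $x_3$ and $x_j$ together span $o(D^2)$ free edges. If $x_1$ is a switch between $x_2$ and $x_j$, choose $x_2\ldots x_j$ in at most $nD^{j-2}$ ways and use~\eqref{eq:switch}.
\end{proof}

Next we record what can be attached to a vertex in each direction. A \emph{pattern} is a connected, coloured, rooted graph with at least two and at most $k$ vertices. An \emph{embedding at $v$} is a colour-preserving isomorphism onto an induced subgraph of $G$ that sends the root to $v$. The \emph{directions} at $v$ are the cells containing $v$ and an additional symbol $*$. An embedding \emph{has direction $V$} if all neighbours of the root are sent to vertices close to $V$. It \emph{has direction $*$} if the root has degree $1$ and its edge is sent to a free edge.

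Let $t(B,v,\sigma)D^{|B|-1}$ be the number of embeddings of the pattern $B$ at $v$ with direction $\sigma$. Lemma~\ref{lem:gap}, applied with mass $1/n$ at each of the numbers $t(B,v,\sigma)$, gives a constant $\gamma\le1$ and $\gamma_m\to0$ such that at most $\theta n$ vertices $v$ have one of these numbers in $[\gamma_m,\gamma)$. Put
$$\tau(v,\sigma)=\{B: t(B,v,\sigma)\ge\gamma_m\}.$$
The \emph{type} of $v$ consists of its colour, the set $\tau(v,*)$, and the list of the sets $\tau(v,V)$, with the cells $V\ni v$ in some fixed order. The number of types is at most a constant $T$.

There is a set $X$ of at most $3\theta n$ vertices such that every $v\notin X$ has the following properties.
\begin{enumerate}
\item[(X1)] If $B\in\tau(v,\sigma)$, then $t(B,v,\sigma)\ge\gamma$.
\item[(X2)] For $j\le k$, only $o(D^{j-1})$ connected $j$-sets contain both $v$ and a mixed cycle.
\item[(X3)] Distinct cells containing $v$ have distance greater than $L_m$.
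\item[(X4)] At least $\theta n/T$ vertices outside $X$ have the same type as $v$.
\end{enumerate}
Indeed, (X1) excludes at most $\theta n$ vertices. By Lemma~\ref{lem:mixed} and Markov's inequality, (X2) excludes $o(n)$. So does (X3), since it concerns at most $(c_0n/D)(\Delta+1)^{L_m}$ pairs of cells. Finally, discard the types with fewer than $\theta n/T$ remaining vertices.

We now split every vertex among its cells. A \emph{node} is a pair $(v,V)$ with $v\in V\setminus X$. It \emph{lies over} $v$ and has \emph{direction} $V$. Its type is the type of $v$ together with the position of $V$ in the list of $v$. A pair of nodes lies over the corresponding pair of vertices. The next lemma cleans the dense part of $G$.

\begin{lemma}\label{lem:clean}
There are constants $L,\kappa$ and a graph $\Lambda_0$ on a subset of the nodes such that the following hold.
\begin{enumerate}
\item[(i)] Adjacent nodes lie over distinct vertices, and their cells have distance at most $L$.
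\item[(ii)] Only $O_k(\theta)nD$ covered edges of $G$ have no edge of $\Lambda_0$ over them, and only $O_k(\theta)nD$ edges of $\Lambda_0$ lie over non-edges of $G$.
\item[(iii)] For every connected induced subgraph $K$ of $\Lambda_0$ with at most $k$ nodes, there are at least $\kappa D^{|K|}$ maps $f:V(K)\to V(G)$ with the following properties. For each node $x$ of $K$, with direction $V$ say, $(f(x),V)$ is a node of the same type as $x$. Moreover, $f(x)f(y)\in E(G)$ if and only if $xy\in E(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For vertex sets $A,A'$, not necessarily disjoint, let $e(A,A')$ count the adjacent pairs in $A\times A'$, and put $\rho(A,A')=e(A,A')/(|A||A'|)$. The pair is \emph{$\beta$-regular} if passing to subsets of relative size at least $\beta$ changes $\rho$ by at most $\beta$. Put
$$\alpha=\frac{\theta}{4r^2(\Delta+1)},\qquad \beta_0=\frac{(\alpha/2)^{k^2}}{k^2}.$$
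We use two standard facts.

First, let $K$ be a graph on $\{1,\ldots,j\}$ with $j\le k$. Let $A_1,\ldots,A_j$ be pairwise $\beta_0$-regular, with density at least $\alpha/2$ for edges of $K$ and at most $1-\alpha/2$ for non-edges. By the counting lemma, whose error is at most $\binom j2\beta_0$, a proportion of at least $\frac12(\alpha/2)^{k^2}$ of the tuples in $A_1\times\cdots\times A_j$ have exactly the adjacencies of $K$. (If the sets overlap, apply the lemma to disjoint copies of them.)

Second, by \cite[Corollary 3.4]{AFKS} there is a $\xi=\xi(k,\beta_0)\in(0,1)$ such that every vertex set $W$ with $|W|\ge1/\xi$ contains $k$ disjoint \emph{slices} of size at least $\xi|W|$ that are pairwise $\beta_0$-regular, with densities either all at least $1/2$ or all below $1/2$.

\emph{Two partitions.} A \emph{partition} divides the nodes of each cell into parts. Its \emph{order} is the largest number of parts in a cell. Densities between parts are those of the underlying vertex sets, and distances between parts are those of their cells. Sums over pairs of parts run over ordered pairs. The parts have total size at most $rn$, and
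$$\En(\PP):=\sum_{P,P'\in\PP}|P||P'|\rho(P,P')^2\le\sum_{P,P'\in\PP}e(P,P')\le r^2nD.$$
If $\QQ$ refines $\PP$, and $P,P'$ denote the parts containing $Q,Q'$, then
\begin{equation}\label{eq:energy}
\En(\QQ)-\En(\PP)=\sum_{Q,Q'\in\QQ}|Q||Q'|\big(\rho(Q,Q')-\rho(P,P')\big)^2.
\end{equation}
Given $\PP$ of order $q$, put
$$\lambda=\frac\theta{c_0q},\qquad I=\Big\lceil\frac{2r^2}{\theta\lambda}\Big\rceil,\qquad\beta=\min\Big(\theta\lambda,\frac{\xi\beta_0}2\Big).$$
There is a refinement $\QQ$, of order bounded in terms of $q$ and the constants, such that
\begin{equation}\label{eq:irreg}
\sum|Q||Q'|\le\beta nD,
\end{equation}
where the sum runs over the pairs of distinct parts at distance at most $k^I$ that are not $\beta$-regular. Indeed, while~\eqref{eq:irreg} fails, choose witnesses for all these pairs and split every part by all its witnesses. The order stays bounded because $R$ has bounded degree. By~\eqref{eq:energy}, $\En$ grows by at least $\beta^5nD$, so the process stops after at most $r^2\beta^{-5}$ rounds.

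Start from a partition of bounded order in which every part has at most $\theta D/r$ nodes, all of the same type, and iterate the passage from $\PP$ to $\QQ$. After boundedly many steps, we reach $\PP$ and $\QQ$ with $\En(\QQ)-\En(\PP)\le\theta\alpha^2nD$. We may assume that their orders $q$ and $q'$ are constants.

Among the $I$ ranges $(k^i,k^{i+1}]$ with $0\le i<I$, there is one for which the pairs of parts of $\PP$ with distance in that range satisfy $\sum e(P,P')\le\theta\lambda nD/2$. We may assume that $i$ is independent of $m$. Put $L=k^i$, and call two parts \emph{near} if their distance is at most $L$, and \emph{far} if it lies in $(L,kL]$.

\emph{Representatives.} Independently for each $P\in\PP$, choose a part $W_P\subseteq P$ of $\QQ$ with probability $|W_P|/|P|$. Write $\rho=\rho(P,P')$ and $\rho^*=\rho(W_P,W_{P'})$. For $P\ne P'$, the mean of $\rho^*$ is $\rho$. Call $P$ \emph{large} if $|P|\ge\lambda D$, and \emph{good} if
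\begin{itemize}
\item $P$ is large;
\item $|W_P|\ge\theta D/(c_0q')$;
\item $(W_P,W_{P'})$ is $\beta$-regular for every large $P'\ne P$ at distance at most $kL$;
\item $\rho^*\le1/2$ for every large $P'$ far from $P$.
\end{itemize}
For each of these conditions, the parts violating it have expected total size at most $\theta n$. For the first two, this holds because there are at most $c_0n/D$ cells. For the third, inserting the factor $|P'|/(\lambda D)\ge1$ and using~\eqref{eq:irreg} gives the bound $\beta n/\lambda$. For the fourth, the same factor and $\Pr(\rho^*>1/2)\le2\rho$ give the bound $2(\lambda D)^{-1}\sum_{\text{far}}e(P,P')$. By Markov's inequality and~\eqref{eq:energy}, we can fix the $W_P$ so that the parts that are not good have total size at most $12\theta n$ and
\begin{equation}\label{eq:var}
\sum_{P\ne P'}|P||P'|\,\alpha^{-2}(\rho^*-\rho)^2\le3\theta nD.
\end{equation}

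\emph{The graph $\Lambda_0$.} Its nodes are those of the good parts. Between distinct near parts, put no edges if $\rho^*<\alpha$, all edges if $\rho^*>1-\alpha$, and the edges lying over edges of $G$ otherwise. Fix slices of each $W_P$. Make $P$ a clique if their densities are at least $1/2$, and an independent set otherwise. There are no other edges. Then (i) follows from (X3).

For (ii), the pairs inside parts number at most $\sum|P|^2\le\theta nD$. If $\rho^*>1-\alpha$, then distinguishing whether or not $\rho\ge1-2\alpha$ gives
$$1-\rho\le4\alpha\rho+\alpha^{-2}(\rho^*-\rho)^2.$$
By~\eqref{eq:var}, the completed pairs of parts thus contain at most $(4\alpha r^2+3\theta)nD\le4\theta nD$ edges over non-edges. Similarly, $\rho^*<\alpha$ implies $\rho\le2\alpha+\alpha^{-2}(\rho^*-\rho)^2$. The pairs of parts at distance at most $1$ satisfy $\sum|P||P'|\le2r(\Delta+1)nD$, so emptying pairs loses at most $4\theta nD$ covered edges. At most $15\theta nD$ further covered edges are lost at $X$ and at parts that are not good.

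For (iii), assign to each node of $K$ its own slice of $W_P$, where $P$ is the part of that node. Any two of the parts involved are near or far. For nodes in distinct parts, adjacency implies $\rho^*\ge\alpha$, and non-adjacency implies $\rho^*\le1-\alpha$. Since $\beta\le\xi\beta_0/2$, their slices form a $\beta_0$-regular pair whose density is within $\alpha/2$ of $\rho^*$. For nodes in the same part, the slices are suitable by construction. Each slice has at least $\xi\theta D/(c_0q')$ elements, so the counting lemma gives (iii).
\end{proof}

It remains to put the free edges back and to reassemble the nodes. \emph{Retain} a free edge if both ends lie outside $X$, and each end has at least $\theta D/T$ free edges to vertices outside $X$ that have the type of the other end. All but $4\theta nD$ free edges are retained. Let $\Lambda$ be the disjoint union of $\Lambda_0$ and one isolated edge over each retained edge. The ends of these new edges are also called nodes, and they have direction $*$.

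A pair of vertices is \emph{intact} if it is an edge of $G$ with exactly one edge of $\Lambda$ over it, or a non-edge with none. Otherwise it is \emph{damaged}. We claim that
\begin{equation}\label{eq:damage}
\text{the damaged pairs, and the edges of $\Lambda$ over them, number $O_k(\theta)nD$.}
\end{equation}
By Lemmas~\ref{lem:cells}(iii) and~\ref{lem:clean}(ii), only the pairs $uv$ with several edges over them still need attention, and each of these has at most $r^2+1$. If two of the edges belong to $\Lambda_0$, they use distinct nodes over one end, say $u$. Then $u$ is a switch between $v$ and $v$, so there are $o(nD)$ such pairs by~\eqref{eq:switch}. Otherwise $uv$ is a free edge joining cells at distance at most $L$, and there are $O(n/D)\cdot o(D^2)$ of those. This proves~\eqref{eq:damage}.

Let $Y$ be the set of vertices $v\notin X$ such that at most $D$ edges of $\Lambda$ lie over damaged pairs containing $v$. Then $|V(G)\setminus Y|=O_k(\theta)n$. Delete from $\Lambda$ all nodes over vertices outside $Y$. Afterwards~\eqref{eq:damage} still holds, and at most $2D$ edges of $\Lambda$ have an end over any given vertex. Let $G'$ be the graph on $V(G)$ whose edges are the pairs with an edge of $\Lambda$ over them.

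To define $G^*$, form a bipartite multigraph $\Gamma$ whose classes are $Y$ and the set of components of $\Lambda$. For each node, $\Gamma$ has one edge, joining the vertex under the node to the component of the node. Take a finite covering graph $\Gamma^*$ of $\Gamma$, with $N$ sheets say, that has no cycle of length at most $2k$. Such a cover exists because free groups are residually finite: label the edges of $\Gamma$ by free generators, and use a finite quotient in which no nonempty reduced word of length at most $2k$ is trivial.

The vertices of $G^*$ are the vertices of $\Gamma^*$ over $Y$. We write $\pi$ for the projection and colour $a$ like $\pi(a)$. If a vertex of $\Gamma^*$ lies over a component of $\Lambda$, its neighbours correspond bijectively to the nodes of that component. Place a copy of the component on these neighbours, and call it a \emph{tile}. The edges of $G^*$ are those of the tiles. Two tiles share at most one vertex, so tiles are induced subgraphs. For each node over $\pi(a)$, the vertex $a$ \emph{represents} that node in exactly one tile. In particular, the edges at $a$ correspond bijectively to the edges of $\Lambda$ with an end over $\pi(a)$.

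\begin{lemma}\label{lem:ac}
Statements (a) and (c) of Proposition~\ref{prop:scale} hold.
\end{lemma}

\begin{proof}
The graph $G'$ has maximum degree at most $2D$ and differs from $G$ only in damaged pairs. A copy of a tree in $G'$ can be lifted to $G^*$ edge by edge. The lift is induced, since $\pi$ is injective on it and maps edges to edges of $G'$. This proves (c).

The statement on colours and the case $j=1$ of (a) hold because $G^*$ has $N$ vertices over each vertex of $Y$. Let $j\ge2$, and call a connected $j$-set of $G$ \emph{sound} if it contains neither a damaged pair nor a mixed cycle. By \eqref{eq:grow}, \eqref{eq:damage} and Lemma~\ref{lem:mixed}, only $O_k(\theta)nD^{j-1}$ connected $j$-sets are not sound.

If $A$ is sound, then $\pi^{-1}(A)$ induces an $N$-sheeted cover of $G[A]$. A cycle in $G[A]$ has no free edge, so the edges over it belong to $\Lambda_0$. Consecutive ones use the same node over their common vertex, as that vertex would otherwise be a switch between its neighbours. They therefore form a cycle in $\Lambda_0$, and every lift closes up inside a tile. Thus the cover consists of $N$ disjoint copies of $G[A]$.

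We bound the number of all other connected $j$-sets of $G^*$. By \eqref{eq:grow} and \eqref{eq:damage}, only $O_k(\theta)NnD^{j-1}$ of them span an edge over a damaged pair. In each remaining set, choose a spanning tree. Its projection is a homomorphism into $G$ that uses intact edges only, and so has $N$ lifts. This homomorphism is either not injective, which leaves $O(nD^{j-2})$ possibilities, or its image is a connected $j$-set that is not sound. Since $\theta$ is small, (a) follows.
\end{proof}

\begin{lemma}\label{lem:b}
Statement (b) of Proposition~\ref{prop:scale} holds with $\delta=\theta\gamma^k/(2Tk!)$.
\end{lemma}

\begin{proof}
Let $B$ be a connected induced subgraph of $G^*$ with at most $k$ vertices, rooted at any vertex $b$. The vertices of $B$ and the tiles containing at least two of them span a connected subgraph of $\Gamma^*$. A cycle in this subgraph would have length at most $2k$, so it is a tree, which we root at $b$.

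Let $C$ be a tile in this tree, with parent $a$. Since the tree has no cycles, $B\cap C$ is connected. The \emph{branch} $B_C$ is the subgraph of $B$ induced by $a$ and the vertices below $C$, rooted at $a$. Let $\sigma_C$ be the direction of the node that $a$ represents in $C$.

\textbf{Claim.} $B_C\in\tau(\pi(a),\sigma_C)$ for every such tile $C$.

We prove this from the leaves upwards, and then deduce the lemma by the same argument. So let $(B',K)$ be either $(B_C,B\cap C)$ or $(B,\{b\})$. Then $B'$ arises from $K$ by attaching branches at vertices of $K$, and we assume the claim for these branches. Call a map $f:V(K)\to V(G)\setminus X$ \emph{faithful} in the following three cases:
\begin{itemize}
\item $C$ comes from $\Lambda_0$, and $f$ is as in Lemma~\ref{lem:clean}(iii);
\item $C$ comes from a free edge, $f(a)=\pi(a)$, and $f$ maps $K$ onto a free edge whose other end has the type of the other end of $\pi(K)$;
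\item $K=\{b\}$, and $f(b)$ has the type of $\pi(b)$.
\end{itemize}
In every case, $f(x)$ has the type of $\pi(x)$ for all $x\in V(K)$. Matching positions in the two lists, and $*$ with $*$, gives a bijection between the directions at $\pi(x)$ and at $f(x)$ that preserves the sets $\tau$. In the first case, the cell of the node represented by $x$ in $C$ is matched with itself. By (X1), a branch with $j$ vertices attached at $x$ has at least $\gamma D^{j-1}$ embeddings at $f(x)$ with the matching direction. Combining them, we get at least $\gamma^kD^{|B'|-|K|}$ colour-preserving homomorphisms $g:B'\to G$ that extend $f$.

Suppose that $g$ is injective but not an embedding. Then two non-adjacent vertices of $B'$ have adjacent images. They do not both lie in $K$, nor in the same attached branch. Hence a path between them in $B'$ has two consecutive edges $yx$ and $xz$, with $x\in V(K)$, that belong to different tiles. These tiles correspond to different nodes over $\pi(x)$. If one of the nodes has direction $*$, the corresponding edge is mapped to a free edge. Otherwise $g(y)$ and $g(z)$ are close to two distinct cells containing $g(x)$. In both cases the image of $g$ contains a mixed cycle.

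Given the image $v\notin X$ of the root, there are $o(D^{|B'|-1})$ such maps $g$ by (X2). There are $O(D^{|B'|-2})$ homomorphisms that are not injective. Consequently, if $h$ faithful maps send the root to $v$, then they extend to at least
\begin{equation}\label{eq:extend}
\gamma^khD^{|B'|-|K|}-o(D^{|B'|-1})
\end{equation}
embeddings of $B'$ at $v$.

In the first case, $\sigma_C$ is a cell $V$. As $|V|\le2D$, Lemma~\ref{lem:clean}(iii) gives some $v\in V$ with $h\ge\kappa D^{|K|-1}/2$. All neighbours of the root lie in $K$, so the resulting embeddings have direction $V$. Since $\gamma_m\to0$, we get $B_C\in\tau(v,V)$. This set equals $\tau(\pi(a),V)$, because the two nodes have the same type. In the second case, $v=\pi(a)$ and $h\ge\theta D/T$, as the edge was retained. The embeddings have direction $*$, so $B_C\in\tau(\pi(a),*)$. This proves the claim.

In the third case, $h=1$ for at least $\theta n/T$ vertices $v$, by (X4). Summing~\eqref{eq:extend} over them and dividing by $k!$ gives $c(B,G)\ge\delta nD^{|B|-1}$.
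\end{proof}

Lemmas~\ref{lem:ac} and~\ref{lem:b} give the desired contradiction, and Proposition~\ref{prop:scale} is proved.

\section{Proof of the main theorem}\label{sec:main}

A general graph has vertices on many degree scales, and we have to separate these before Proposition~\ref{prop:scale} can be applied. In this section $k\ge3$, and all $O$-constants depend on $k$ only. Write $d(v)$ for the degree of $v$ in $G$, and put
$$M=M(G)=\sum_{v\in V(G)}d(v)^{k-1}.$$
The \emph{ratio} of an edge is the larger degree of its ends divided by the smaller one. Its \emph{mass} is the $(k-2)$-th power of the larger degree. The total mass is at most $M$. The first two parts of the next lemma extend estimates from \cite{CSW}.

\begin{lemma}\label{lem:degrees}
Let $G$ be a graph, $A\ge1$ and $0<\theta\le1$.
\begin{enumerate}
\item[(i)] $Z_k(G)\le(k-1)!\,M$. If all components have at least $k$ vertices, then $M\le2k^kZ_k(G)$.
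\item[(ii)] Only $O(M/A)$ connected $k$-sets $U$ contain a vertex $w$ that has at least two neighbours in $U$ and satisfies $d(w)\le\max_{v\in U}d(v)/A$.
\item[(iii)] If a set of edges has mass at most $\theta M$, then only $O(\theta^{1/(k-1)}M)$ connected $k$-sets contain one of these edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (i) follows by growing each set from a vertex of largest degree. For the second, use $d^{k-1}\le(k-1)^{k-1}\big(\binom d{k-1}+1\big)$, and note that both $\sum_v\binom{d(v)}{k-1}$ and $|G|$ are at most $kZ_k(G)$.

For (ii), grow $U$ from a vertex $v$ of largest degree along a spanning tree that contains two edges at $w$. At some step we choose a neighbour of $w$. Hence there are $O(d(v)^{k-1}/A)$ sets for each $v$.

For (iii), put $A=\theta^{-1/(k-1)}$, and let $U$ contain one of the given edges $uv$. The sets in which all degrees are at most $A\max(d(u),d(v))$ number $O(A^{k-2}\theta M)$ in total, as we see by growing them from $uv$. All other sets are counted in (ii), because $u$ or $v$ has two neighbours in $U$.
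\end{proof}

\begin{prop}\label{prop:all}
For every $\eps>0$ there is a $\delta>0$ with the following property. For every graph $G$ with $Z_k(G)>0$, there is a graph $G^*$ with $Z_k(G^*)>0$ that has no copy of any connected $k$-vertex graph $F$ with $p_F(G)<\delta$, and that satisfies
$$\|p^{(k)}(G^*)-p^{(k)}(G)\|_1\le\eps,\qquad\frac{|G^*|}{Z_k(G^*)}\le\frac{2(|G|+|E(G)|)}{Z_k(G)}.$$
\end{prop}

\begin{proof}
We may assume that all components of $G$ have at least $k$ vertices. Fix $\theta$ small in terms of $k$ and $\eps$, and put $q=\lceil1/\theta\rceil$. For $a\ge2$, put $b=a^q$ and $\eps'=\theta/b^{k-1}$. Let $\delta_1\le1$ be given by Proposition~\ref{prop:scale} for $k$, $\eps'$ and $\lfloor1/\eps'\rfloor+1$ colours, and define
$$\delta_2=\delta_2(a)=\delta_1\Big(\frac{\eps'}k\Big)^k,\qquad A=A(a)=\frac{b^{k-1}}{\theta\delta_2}>b.$$
Let $a_0=2$, $a_{i+1}=A(a_i)$ and $\delta=\theta\min_{i<q}\delta_2(a_i)$. For one of the values $a=a_0,\ldots,a_{q-1}$, the edges with ratio in $(a,A]$ have mass at most $\theta M$. We fix this $a$.

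For a residue $h$ modulo $q$, group the vertices into \emph{levels} according to the interval $[a^j,a^{j+q})$, $j\equiv h$, that contains their degree. An edge with ratio at most $a$ joins different levels for at most one $h$. So we can fix $h$ such that these edges have mass at most $\theta M$. Call an edge \emph{steep} if its ratio exceeds $A$, and \emph{exceptional} if it is neither steep nor inside a level. The exceptional edges have mass at most $2\theta M$.

Let $V_i$ be a nonempty level, $n_i$ its size, $D_i$ the largest degree in it, and $M_i=\sum_{v\in V_i}d(v)^{k-1}$. Then
$$M_i\le n_iD_i^{k-1}\le b^{k-1}M_i.$$
Let $\ell(v)$ be the number of steep edges whose end of larger degree is $v$. Obtain $\widehat G_i$ from $G[V_i]$ by attaching $\ell(v)$ new leaves to each $v$, one for each of these edges. Let $\widehat G$ be the disjoint union of the $\widehat G_i$. We first show that
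\begin{equation}\label{eq:hat}
c(F,\widehat G)\le c(F,G)+O(\theta\delta_2M),\qquad\sum_F|c(F,\widehat G)-c(F,G)|=O(\theta^{1/(k-1)}M),
\end{equation}
where $F$ runs through the connected $k$-vertex graphs.

Map $\widehat G_i$ to $G$ by sending each new leaf to the lower end of its steep edge. That end has degree less than $D_i/A$, so it belongs to a lower level. Call a connected $k$-set of $\widehat G_i$ \emph{proper} if it is mapped isomorphically onto an induced subgraph of $G$. Distinct proper sets have distinct images: the image determines the level, the vertices in that level, and the attachment of every leaf.

In an improper set, the image of some new leaf is adjacent to the image of a vertex $y$ other than its parent. Take a spanning tree of the set, join the leaf to $y$, and delete from the resulting cycle an edge not incident with the leaf. The new tree maps homomorphically to $G$, and the former leaf has two neighbours in it. Growing this tree from a vertex of $V_i$ shows that there are $O(n_iD_i^{k-1}/A)=O(\theta\delta_2M_i)$ improper sets. This gives the first part of~\eqref{eq:hat}.

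Conversely, let $U$ be a connected $k$-set of $G$ that contains no exceptional edge and is not counted in Lemma~\ref{lem:degrees}(ii). Let $v\in U$ have largest degree, say $v\in V_i$, and let $U_0$ be the component of $v$ in $G[U\cap V_i]$. Every edge from $U_0$ to a vertex $w\in U\setminus U_0$ is steep. Since $A>b$, the vertex $w$ is its lower end, so $d(w)<d(v)/A$. Thus $w$ has no other neighbour in $U$, and $U$ is the image of a proper set. The second part of~\eqref{eq:hat} now follows from Lemma~\ref{lem:degrees}(ii) and (iii).

Give $v\in V_i$ the colour $j=\lfloor\ell(v)/(\eps'D_i)\rfloor$, and put $\ell_j=\lceil j\eps'D_i\rceil$. Then $0\le\ell(v)-\ell_j\le\eps'D_i$. By~\eqref{eq:grow}, keeping only $\ell_j$ new leaves at each vertex of colour $j$ destroys $O(\eps'n_iD_i^{k-1})$ connected $k$-sets of $\widehat G_i$. Apply Proposition~\ref{prop:scale} to $G[V_i]$ with degree bound $D_i$, obtaining $G_i^*$ and $N_i$. Let $H_i$ arise from $G_i^*$ by attaching $\ell_j$ leaves to every vertex of colour $j$.

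When leaves are attached by this rule, a copy of $F$ consists of a copy of a connected coloured graph $F_0$ and $k-|F_0|$ leaves. The number of ways to extend a copy of $F_0$ to one of $F$ depends only on $F_0$ and $F$, and it is $O(D_i^{k-|F_0|})$. If it is nonzero, it is at least $(\eps'D_i/k)^{k-|F_0|}$, since $\binom\ell t\ge(\ell/t)^t$ for $1\le t\le\ell$. Hence Proposition~\ref{prop:scale}(a) gives
\begin{equation}\label{eq:level}
\sum_F\Big|\frac{c(F,H_i)}{N_i}-c(F,\widehat G_i)\Big|=O(\eps'n_iD_i^{k-1})=O(\theta M_i),
\end{equation}
and (b) shows that $c(F,\widehat G_i)\ge\delta_2M_i$ whenever $F$ has a copy in $H_i$.

Discard level $i$ if $H_i$ has a copy of some $F$ with $p_F(G)<\delta$. By~\eqref{eq:hat} and the choice of $\delta$, the discarded levels satisfy
$$\sum M_i\le\frac1{\delta_2}\sum_{F:\,p_F(G)<\delta}c(F,\widehat G)=O(\theta M).$$
Moreover $Z_k(\widehat G_i)=O(M_i)$ by Lemma~\ref{lem:degrees}(i). Let $N=\prod_iN_i$, and let $G^*$ be the disjoint union of $N/N_i$ copies of $H_i$ for each remaining level. By \eqref{eq:hat}, \eqref{eq:level} and Lemma~\ref{lem:degrees}(i),
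$$\sum_F\Big|\frac{c(F,G^*)}N-c(F,G)\Big|=O(\theta^{1/(k-1)})Z_k(G).$$
For small $\theta$, the profiles therefore differ by at most $\eps$, and $Z_k(G^*)\ge NZ_k(G)/2$. Finally, the statement on colours in Proposition~\ref{prop:scale}(a) gives $|G^*|\le N(|G|+|E(G)|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (R2) implies (R1). If (R1) holds, apply Proposition~\ref{prop:all} to $G_m$ with $\eps=\eps_m$, where $\eps_m\to0$ so slowly that $p_F(G_m)<\delta(\eps_m)$ for all $F\in\F$ and all large $m$.
\end{proof}

Once the rare subgraphs have been eliminated, structural theorems about $\F$-free graphs become available. Theorem~\ref{thm:stars} is an example.

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
One direction is trivial, so assume that the three proportions tend to $0$. We first show that $|G_m|=o(Z_k(G_m))$, following \cite{CSW}. If the diameter is at least $2k-2$, then a shortest path with $k$ vertices starts at every vertex. Thus $c(P_k,G_m)\ge|G_m|/2$, and the assumption on paths applies. Otherwise, a breadth-first spanning tree has diameter at most $4k$. By \cite[Lemma 4]{CSW}, trees of bounded diameter have superlinearly many $k$-vertex subtrees.

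By H\"older's inequality, $|G|=o(M(G))$ implies $\sum_vd(v)^j=o(M(G))$ for $j<k-1$. With Lemma~\ref{lem:degrees}(i), this gives $|E(G_m)|=o(Z_k(G_m))$. By Proposition~\ref{prop:all}, we can therefore replace $G_m$ by a $\{P_k,K_k,K_{2,k-2}\}$-free graph $G$ with asymptotically the same profile and with $|G|=o(M(G))$. We may assume that its components have at least $k$ vertices.

By Ramsey's theorem, there is a $t=t(k)$ such that $G$ has no subgraph $K_{t,t}$, induced or not. Galvin, Rival and Sands \cite{GRS} proved that there is a $z=z(k,t)$ such that every graph containing a path with $z$ vertices has an induced $P_k$ or a subgraph $K_{t,t}$. So $G$ contains no such path. Every subgraph of $G$ then has a vertex of degree less than $z$, and the edges can be oriented with all out-degrees less than $z$. For fixed $a$, the edges with ratio at most $a$ thus have mass at most $za^{k-2}\sum_vd(v)^{k-2}=o(M)$.

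A connected $k$-set that does not induce a star contains an edge both of whose ends have at least two neighbours in the set. By Lemma~\ref{lem:degrees}(ii) and (iii), this edge has ratio greater than $a$ for $O(M/a)$ sets, and ratio at most $a$ for $o(M)$ sets. Since $M=O(Z_k(G))$ and $a$ is arbitrary, the proportion of stars tends to $1$.
\end{proof}

\section{Removal by changing edges}\label{sec:edit}

So far, we were free to replace $G$ by a different graph. We now ask what can be done on the original vertex set.

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Let $H$ be a tree, and apply Proposition~\ref{prop:scale} with one colour. If $c(H,G)<\delta nD^{k-1}$, then $H$ has no copy in $G^*$ by (b), and so none in $G'$ by (c).

If $H$ has a cycle, let $G$ be the $t$-th Cartesian power of $H$, with $n=k^t$ and $D=(k-1)t$. The $tn/k$ coordinate lines are copies of $H$, and no two of them share a pair of vertices. So at least $nD/k^2$ changes are needed. On the other hand, a cycle of length $j$ changes every coordinate that it uses at least twice, so it uses at most $\lfloor j/2\rfloor\le j-2$ coordinates. There are thus $O(nD^{j-2})$ cycles of length $j$, and $c(H,G)=O(nD^{k-2})$ by~\eqref{eq:grow}. Letting $t\to\infty$ shows that (E2) fails.
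\end{proof}

It is natural to forbid subgraphs of different sizes at the same time. Let $\F$ be a finite or infinite family of connected graphs with at least two vertices each. Call $\F$ \emph{removable} if for every $\eps>0$ there are $\delta>0$ and $h$ with the following property, for all $n$ and $D$: every $n$-vertex graph $G$ of maximum degree at most $D$ that satisfies
$$c(F,G)<\delta nD^{|F|-1}\quad\text{for all $F\in\F$ with $|F|\le h$}$$
can be made $\F$-free by changing at most $\eps nD$ pairs.

The proof above shows that every finite family of trees is removable. Alon and Shapira \cite{AS} proved that in the dense case every family is. Precisely, for every $\F$ and $\eps'>0$ there are $\delta'>0$ and $h$ such that every graph $G$ that cannot be made $\F$-free by changing at most $\eps'|G|^2$ pairs has at least $\delta'|G|^{|F|}$ copies of some $F\in\F$ with $|F|\le h$. Their theorem extends to all densities as soon as a path is forbidden.

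\begin{theo}\label{thm:family}
For a connected graph $H$ with at least two vertices, the following are equivalent:
\begin{enumerate}
\item[(F1)] $H$ is a path;
\item[(F2)] every family $\F$ that contains $H$ is removable.
\end{enumerate}
\end{theo}

\begin{proof}
Let $P_k\in\F$ and $\theta=\min(\eps,1)/5$. For $h\ge k$ and small $\delta$, Proposition~\ref{prop:scale} gives a $P_k$-free graph $G'$ of maximum degree at most $2D$ that differs from $G$ in at most $\theta nD$ pairs.

By Gy\'arf\'as' path argument, in the form given in \cite{BLMPTL}, every connected $P_k$-free graph of maximum degree at most $2D$ has a set of at most $2kD$ vertices whose deletion leaves components of at most half the order. Put $z=4k/\theta$. Starting from $G'$, delete such sets as long as there are components with more than $zD$ vertices. Charge the deleted vertices evenly to the component being split. The charges to any one vertex are bounded by a geometric series with sum $4k/z=\theta$, so at most $\theta n$ vertices are deleted. Taking these as singletons, we obtain a partition of $V(G)$ into classes of size at most $zD$, with at most $2\theta nD$ edges of $G$ between different classes. Delete these edges from $G$.

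Apply the theorem of Alon and Shapira with $\eps'=\theta/z$, enlarging $h$ if necessary. For each class $U$ with $|U|\ge\theta D$, there are two possibilities. Either $G[U]$ can be made $\F$-free with at most $\theta D|U|$ changes, which we then make, or it has at least $\delta'\theta^h|U|D^{|F|-1}$ copies of some $F\in\F$ with $|F|\le h$. If $\delta$ is small, the classes of the second kind have total size at most $\theta n$. Delete all edges inside them, and inside the classes with fewer than $\theta D$ vertices. We have made at most $5\theta nD$ changes. Since the members of $\F$ are connected, the result is $\F$-free.

Conversely, if $H$ is not a tree, then $\{H\}$ is not removable by Theorem~\ref{thm:edit}. If $H$ is a tree but not a path, it has a copy of $K_{1,3}$. Let $G$ be the Cartesian product of two copies of $K_t$, with $n=t^2$ and $D=2t$. It has no copy of $K_{1,3}$, hence none of $H$, and it has $\binom t2^2=O(nD^2)$ copies of $C_4$. Every pair of vertices lies in at most $t-1$ of these, so destroying all of them takes at least $t^2(t-1)/4\ge nD/16$ changes. Thus $\{H,C_4\}$ is not removable.
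\end{proof}

The last example also shows why the covering construction is needed. The product of two complete graphs has no free edges at all: its $4$-cycles of this kind arise only because rows and columns touch in single vertices. They cannot be removed by changing few edges, but they disappear in a suitable cover without affecting the profile.

\end{document}
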